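\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hn}{\widehat{h}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\MI}{MI}

\title[Height of toric varieties by counting roots]{The normalized height of a projective toric variety, by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the formula of Philippon and Sombra for the normalized height of a projective toric variety. The limit defining this height is read off from a single Chow form. Each local term then reduces to the number of roots of a polynomial in one variable, and these roots correspond bijectively to the points of a linear section of a toric variety of one dimension more. The formula for multiheights follows.
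\end{abstract}

\maketitle

\section*{Introduction and results}

The projective height $h(X)$ of a subvariety $X\subset\PP^N(\Qbar)$ records the size of the coefficients of its Chow form. For diophantine questions on tori one prefers a height adapted to the power maps $[k]:(x_0:\cdots:x_N)\mapsto(x_0^k:\cdots:x_N^k)$. This is the \emph{normalized height} \cite{DP99}
\begin{equation}\label{def}
\hn(X):=\deg(X)\,\lim_{k\to\infty}\frac{h([k]X)}{k\,\deg([k]X)} .
\end{equation}
It is seldom known in closed form. P.~Philippon and M.~Sombra \cite{PS08a} computed it for all projective toric varieties, and the purpose of this text is to derive their formula directly from \eqref{def}.

\medskip

Put $\T^n:=(\Qbar^\times)^n$. Let $K$ be a number field, $\cA=(a_0,\dots,a_N)\in(\Z^n)^{N+1}$ and $\alpha\in(K^\times)^{N+1}$. The \emph{toric variety} $X_{\cA,\alpha}$ is the Zariski closure of the image of
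\[
\varphi_{\cA,\alpha}:\T^n\to\PP^N,\qquad s\mapsto(\alpha_0s^{a_0}:\cdots:\alpha_Ns^{a_N}).
\]
We drop $\alpha$ from the notation when all $\alpha_j=1$. Let $L_\cA\subset\Z^n$ be the group generated by the differences $a_i-a_j$, and let $Q_\cA:=\Conv(a_0,\dots,a_N)$. The affine span of $Q_\cA$ carries the Lebesgue measure $\mu_\cA$ for which $L_\cA$ has covolume $1$.

A \emph{weight} $\tau\in\R^{N+1}$ determines a polytope and its concave \emph{roof} over $Q_\cA$:
\[
Q_{\cA,\tau}:=\Conv\big((a_0,\tau_0),\dots,(a_N,\tau_N)\big),\qquad
\vartheta_{\cA,\tau}(x):=\max\{y:(x,y)\in Q_{\cA,\tau}\}.
\]
Let $M_K$ be the set of absolute values of $K$ extending the usual ones of $\Q$. For $v\in M_K$ put $n_v:=[K_v:\Q_v]/[K:\Q]$ and $\tau_{\alpha v}:=(\log|\alpha_0|_v,\dots,\log|\alpha_N|_v)$. This weight is zero for all but finitely many $v$.

\begin{thm}[Philippon--Sombra]\label{thm1}
Let $\cA\in(\Z^n)^{N+1}$, $\alpha\in(K^\times)^{N+1}$ and $r:=\dim(Q_\cA)$. Then
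\[
\hn(X_{\cA,\alpha})=(r+1)!\sum_{v\in M_K}n_v\int_{Q_\cA}\vartheta_{\cA,\tau_{\alpha v}}\,d\mu_\cA .
\]
\end{thm}

When $L_\cA=\Z^n$ we have $r=n$ and $d\mu_\cA=dx_1\cdots dx_n$. Take for instance the conic parametrized by $(1:2s:3s^2)$. Twice the integral of the roof is $\log 12$ for $v=\infty$, it is $-\log3$ for $v=3$, and it is $0$ elsewhere. The height is thus $\log4$, which agrees with the logarithmic Mahler measure of the equation $3x_1^2-4x_0x_2$.

There is also a version for $n+1$ monomial embeddings, in which the height becomes a multiheight and the integral a mixed integral (\emph{see} Section~\ref{multi} for the definitions).

\begin{thm}[Philippon--Sombra]\label{thm2}
For $i=0,\dots,n$ let $\cA_i\in(\Z^n)^{N_i+1}$ with $L_{\cA_i}=\Z^n$, let $\alpha_i\in(K^\times)^{N_i+1}$, and put $\vartheta_{i,v}:=\vartheta_{\cA_i,\tau_{\alpha_iv}}$. Then
\[
\hn\big((\cA_0,\alpha_0),\dots,(\cA_n,\alpha_n);\T^n\big)=\sum_{v\in M_K}n_v\,\MI(\vartheta_{0,v},\dots,\vartheta_{n,v}).
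\]
\end{thm}

\medskip

The original proof of Theorem~\ref{thm1} goes through an arithmetic Hilbert function. Its growth is related to the height by an arithmetic Hilbert--Samuel theorem of H.~Randriambololona, and to the Chow weights $e_\tau(X_\cA)$ by a theorem of D.~Mumford \cite[Prop.~2.11]{Mum77}. J.~I.~Burgos Gil, Philippon and Sombra later extended the formula to all semipositive toric metrics \cite{BPS14}, using local Arakelov theory, Monge--Amp\`ere measures and Legendre--Fenchel duality. M.~Hajli \cite{Haj13} gave another computation for a class of toric varieties.

Our proof has two steps. First, the Chow forms of all the varieties $[k]X_{\cA,\alpha}$ come from that of $X_\cA$ by rescaling the variables, so the limit \eqref{def} equals $\sum_vn_v\,e_{\tau_{\alpha v}}(X_\cA)$. This rescaling is already used in \cite[\S~III.1]{PS08a} over a function field. Over a number field it only costs a bounded error, which disappears in the limit.

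The substance lies in the second step, the identity
\begin{equation}\label{local}
e_\tau(X_\cA)=(n+1)!\int_{Q_\cA}\vartheta_{\cA,\tau}\,dx\qquad(L_\cA=\Z^n).
\end{equation}
In \cite{PS08a} it is deduced from Mumford's theorem, and alternatively from the description of the Chow polytope of $X_\cA$ by triangulations \cite{KSZ92}, \cite{GKZ94}. A.~Esterov obtained a mixed version within his theory of relative mixed volumes \cite[Thm.~1.11]{Est09}. We use none of these results. If $F$ is the Chow form of $X_\cA$ and $\tau$ is a positive integral weight, the polynomial $F(U_{ij}+t^{\tau_j}W_{ij})$ has degree $e_\tau(X_\cA)$ in $t$. It is irreducible, because it differs from $F$ by a change of variables. So its roots in $t$ are simple, and \eqref{local} becomes a bijection between two finite sets, with no multiplicity to compute.

The idea of passing to one more dimension is not new. Mumford reads Chow weights as multiplicities on $X\times\mathbb{A}^1$ \cite[\S~2]{Mum77}. Closest to our argument, Philippon and Sombra read them as bidegrees of a toric deformation \cite[\S~IV]{PS08b}, and Esterov and A.~Khovanskii find Newton polytopes of eliminants by counting the solutions of a system before and after elimination \cite[\S~1]{EK08}. Our contribution is the short form of the argument. It needs no Arakelov theory, Hilbert weights, degenerations or triangulations. Beyond textbook facts on projective varieties, the only input for Theorem~\ref{thm1} is Mahler's comparison between the measure and the coefficients of a polynomial.

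\medskip

Section~\ref{gen} recalls the definitions and, for completeness, proves two classical lemmas. Section~\ref{height} proves Theorem~\ref{thm1}, and Section~\ref{multi} deduces Theorem~\ref{thm2}.

\renewcommand{\thesection}{\Roman{section}}

\section{Generalities}\label{gen}

Varieties are irreducible and defined over $\Qbar$, and \emph{general} means in a dense Zariski open set. We use the two standard descriptions of the degree of a projective variety $Y$ of dimension $d$ \cite[Lect.~13 and 18]{Har92}. Its Hilbert function is asymptotic to $\deg(Y)D^d/d!$. A general linear space of codimension $d$ meets $Y$ in exactly $\deg(Y)$ points, all lying in any dense open subset fixed in advance.

\subsection{Degree of projective toric varieties}

Let $\cB=(b_0,\dots,b_P)\in(\Z^d)^{P+1}$ with $L_\cB=\Z^d$. The point $\varphi_\cB(s)$ determines $s^c$ for all $c\in L_\cB$. Hence $\varphi_\cB$ is injective and $\dim(X_\cB)=d$. The image of $\varphi_\cB$, being constructible, contains a dense open subset of $X_\cB$. Here is Kushnirenko's formula \cite{Kus76}, with Khovanskii's proof \cite{Kho92}.

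\begin{lem}\label{degree}
If $L_\cB=\Z^d$, then $\deg(X_\cB)=d!\,\Vol_d(Q_\cB)$.
\end{lem}

\begin{proof}
Distinct monomials in $s$ are linearly independent, so the Hilbert function $H(D)$ of $X_\cB$ is the number of distinct sums of $D$ terms taken from $\cB$, with repetition allowed. Thus $H(D)\le E(D):=\Card(DQ_\cB\cap\Z^d)$.

The vectors $b'_j:=(1,b_j)$ generate $\Z^{d+1}$. Choose $R\in\N$ such that each of the finitely many lattice points of $\sum_j[0,1]\,b'_j$ is a combination of the $b'_j$ with integer coefficients $\ge-R$. For $c\in DQ_\cB\cap\Z^d$, write $(D,c)=\sum_j\lambda_jb'_j$ with real $\lambda_j\ge0$. Splitting each $\lambda_j$ into its integer and fractional parts gives $(D,c)+R\sum_jb'_j\in\sum_j\N\,b'_j$. Thus $E(D)\le H(D+R(P+1))$. Since $E(D)\sim\Vol_d(Q_\cB)D^d$, the same holds for $H(D)$.
\end{proof}

\subsection{Height of projective varieties}

Let $X\subset\PP^N$ have dimension $n$, and let $U=(U_{ij})$ be an $(n+1)\times(N+1)$ matrix of variables. The \emph{Chow form} of $X$ is the irreducible homogeneous polynomial $F(U)$, unique up to a scalar, such that for every matrix $u$
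\begin{equation}\label{chow}
F(u)=0\iff ux=0\ \text{ for some }x\in X,
\end{equation}
\emph{see} \cite[Ch.~3]{GKZ94}. If $X$ is defined over $K$, we can take $F\in K[U]$.

Let $S$ be the set of complex matrices of this size whose rows are unit vectors, equipped with the product of the unitarily invariant probability measures on the rows. For $f\in\C[U]\setminus\{0\}$, let $m(f)$ be the mean of $\log|f|$ on $S$, and let $\|f\|$ be the largest absolute value of a coefficient. We write $m_v$ and $\|\cdot\|_v$ for these quantities at a place $v$. The \emph{projective height} is \cite{Phi95}
\begin{equation}\label{projheight}
h(X):=\sum_{v\mid\infty}n_v\,m_v(F)+\sum_{v\nmid\infty}n_v\log\|F\|_v+(n+1)\deg(X)\sum_{j=1}^N\frac1{2j}.
\end{equation}

\begin{lem}\label{mahler}
The difference $m(f)-\log\|f\|$ is bounded in absolute value in terms of $n$, $N$ and $d:=\deg(f)$ only.
\end{lem}

\begin{proof}
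For a nonzero polynomial $g$ of degree $\le d$ in $p$ variables, the mean of $\log|g|$ on the product of the unit circles differs from $\log\|g\|$ by at most $pd\log2$ \cite{Mah62}. The measure on $S$ is invariant under rotation of each entry. Write $f=\sum_\nu f_\nu U^\nu$ and average first over these rotations. We find that $m(f)$ is, up to a bounded error, the mean over $z\in S$ of $\log\max_\nu|f_\nu z^\nu|$. This function lies between $\log\|f\|+d\sum_{i,j}\log|z_{ij}|$ and $\log\|f\|$, and each $\log|z_{ij}|$ is integrable on $S$.
\end{proof}

\section{Chow weights and height of toric varieties}\label{height}

Unless otherwise stated we assume $L_\cA=\Z^n$. Let $F=\sum_\nu c_\nu U^\nu\in\Q[U]$ be the Chow form of $X_\cA$, where only the nonzero terms are written. For $\tau\in\R^{N+1}$, the \emph{Chow weight} \cite{Mum77} is
\[
e_\tau(X_\cA):=\max_\nu\sum_{i,j}\nu_{ij}\,\tau_j .
\]

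\subsection{The Chow weight as a number of roots}

\begin{prop}\label{weight}
For every $\tau\in\R^{N+1}$,
\[
e_\tau(X_\cA)=(n+1)!\int_{Q_\cA}\vartheta_{\cA,\tau}\,dx .
\]
\end{prop}

\begin{proof}
Suppose first that the $\tau_j$ are positive integers with greatest common divisor $1$. Write $t^\tau$ for the diagonal matrix with entries $t^{\tau_0},\dots,t^{\tau_N}$.

\smallskip
\emph{The integral counts the solutions of a system.} Put
\[
\cB:=\big((a_0,0),\dots,(a_N,0),(a_0,\tau_0),\dots,(a_N,\tau_N)\big).
\]
The group $L_\cB$ contains $\Z^n\times\{0\}$ and all the $(0,\tau_j)$, so it is $\Z^{n+1}$. The polytope $Q_\cB$ is the region between $Q_\cA\times\{0\}$ and the graph of $\vartheta_{\cA,\tau}$. Moreover $\varphi_\cB(s,t)=(x:t^\tau x)$ with $x=\varphi_\cA(s)$.

Let $(u,w)$ be a general pair of $(n+1)\times(N+1)$ matrices. The linear space
\[
\Lambda:=\{(x:y)\in\PP^{2N+1}:\ ux+wy=0\}
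\]
meets $X_\cB$ in $\deg(X_\cB)$ points, all in the image of the injective map $\varphi_\cB$. With $M(t):=u+w\,t^\tau$, Lemma~\ref{degree} therefore gives
\begin{equation}\label{count}
(n+1)!\int_{Q_\cA}\vartheta_{\cA,\tau}\,dx=\Card\{(s,t)\in\T^n\times\T^1:\ M(t)\,\varphi_\cA(s)=0\}.
\end{equation}

\smallskip
\emph{The Chow weight counts the roots of $g(t):=F(M(t))$.} Consider
\[
G:=F(U+W\,t^\tau)\in\Qbar[t,U,W].
\]
Its degree in $t$ is at most $e_\tau(X_\cA)$, and setting $U=0$ shows equality. Its value at $t=0$ is $F(U)\ne0$. It is irreducible, being the image of $F(U)$ under the automorphism $U\mapsto U+W\,t^\tau$ of $\Qbar[t,U,W]$. By Gauss's lemma it stays irreducible over $\Qbar(U,W)$, a field of characteristic zero, so its discriminant in $t$ is nonzero. As $(u,w)$ is general, $g$ has exactly $e_\tau(X_\cA)$ roots, all simple and nonzero.

\smallskip
\emph{The two counts agree.} If $(s,t)$ is a solution in \eqref{count}, then $g(t)=0$ by \eqref{chow}. We show that each root $t$ of $g$ arises from exactly one $s$.

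By \eqref{chow} there is $x\in X_\cA$ with $M(t)x=0$. The morphism $x\mapsto(x:t^\tau x)$ sends $\varphi_\cA(\T^n)$, and hence its closure $X_\cA$, into $X_\cB$. So $(x:t^\tau x)$ lies in $X_\cB\cap\Lambda$, which is contained in the image of $\varphi_\cB$. It follows that $x=\varphi_\cA(s)$ for some $s$.

For uniqueness we use the classical recovery of a common zero from the derivatives of a resultant. Since $g'(t)\neq0$, there is by the chain rule an index $i$ such that
\[
\xi:=\Big(\frac{\partial F}{\partial U_{i0}},\dots,\frac{\partial F}{\partial U_{iN}}\Big)(M(t))\neq0 .
\]
Let $x\in X_\cA$ be any point with $M(t)x=0$, and let $\ell$ be a vector with $\ell\cdot x=0$. Adding a multiple of $\ell$ to the $i$th row of $M(t)$ gives a matrix that still kills $x$, so $F$ vanishes on it. Differentiating, we get $\ell\cdot\xi=0$. This holds for all such $\ell$, so $x=(\xi_0:\cdots:\xi_N)$. Thus $x$ is unique, and so is $s$, as $\varphi_\cA$ is injective. This proves the proposition for the weights considered.

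\smallskip
\emph{Arbitrary weights.} Let $\delta(\tau)$ be the difference of the two sides. We have $\delta(\lambda\tau)=\lambda\,\delta(\tau)$ for $\lambda>0$, and $\delta$ is continuous because $|\vartheta_{\cA,\tau}-\vartheta_{\cA,\tau'}|\le\max_j|\tau_j-\tau'_j|$. Hence $\delta$ vanishes on all positive rational weights, and then on all positive real ones. For any $\tau$, the function $c\mapsto\delta(\tau_0+c,\dots,\tau_N+c)$ is affine, since $F$ is homogeneous and the roof is raised by $c$. It vanishes for large $c$, hence also for $c=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

\begin{prop}\label{bounded}
There is a constant $C$, depending only on $\cA$, such that for every number field $K$ and every $\alpha\in(K^\times)^{N+1}$
\[
\Big|h(X_{\cA,\alpha})-\sum_{v\in M_K}n_v\,e_{\tau_{\alpha v}}(X_\cA)\Big|\le C .
\]
\end{prop}

\begin{proof}
The variety $X_{\cA,\alpha}$ is the image of $X_\cA$ under the linear automorphism $x_j\mapsto\alpha_jx_j$. So it has the same degree, and by \eqref{chow} its Chow form is $F_\alpha:=F(\alpha_jU_{ij})$. The coefficients of $F_\alpha$ are the $c_\nu\prod_{i,j}\alpha_j^{\nu_{ij}}$, whence
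\[
\big|\log\|F_\alpha\|_v-e_{\tau_{\alpha v}}(X_\cA)\big|\le\max_\nu\big|\log|c_\nu|_v\big| .
\]
The right side depends only on $\cA$ and on the place $p$ of $\Q$ below $v$, and it is zero for almost all $p$. Since $\sum_{v\mid p}n_v=1$, the result follows from \eqref{projheight}, with Lemma~\ref{mahler} applied at the archimedean places.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose $L_\cA=\Z^n$ and put $\alpha^k:=(\alpha_0^k,\dots,\alpha_N^k)$. We have $[k]\varphi_{\cA,\alpha}(s)=\varphi_{\cA,\alpha^k}(s^k)$, and $s\mapsto s^k$ is onto. Hence $[k]X_{\cA,\alpha}=X_{\cA,\alpha^k}$, whose degree does not depend on $k$. As $\tau_{\alpha^kv}=k\,\tau_{\alpha v}$, Propositions~\ref{bounded} and~\ref{weight} give
\[
\hn(X_{\cA,\alpha})=\lim_{k\to\infty}\frac{h(X_{\cA,\alpha^k})}{k}
=\sum_vn_v\,e_{\tau_{\alpha v}}(X_\cA)
=(n+1)!\sum_vn_v\int_{Q_\cA}\vartheta_{\cA,\tau_{\alpha v}}\,dx .
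\]

For arbitrary $\cA$, choose an isomorphism $\eta:\Z^r\to L_\cA$ and put $\cB:=(\eta^{-1}(a_j-a_0))_j$, so that $L_\cB=\Z^r$. The homomorphism $\T^n\to\T^r$ dual to $\eta$ is onto, so $X_{\cA,\alpha}=X_{\cB,\alpha}$. The affine map $a_0+\eta$ carries $Q_\cB$, its roofs and Lebesgue measure to $Q_\cA$, its roofs and $\mu_\cA$. The formula for $\cA$ is therefore the one just proved for $\cB$.
\end{proof}

\section{Multiheights of monomial embeddings}\label{multi}

We keep the notation of Theorem~\ref{thm2}. Let $Z\subset\PP^{N_0}\times\cdots\times\PP^{N_n}$ be the closure of the image of $(\varphi_{\cA_0,\alpha_0},\dots,\varphi_{\cA_n,\alpha_n})$.

An $n$-dimensional subvariety $Y$ of this product has \emph{projective multiheights} $h_c(Y)$, indexed by the $c\in\N^{n+1}$ with sum $n+1$. They are determined by the following identity of G.~R\'emond \cite[p.~103]{Rem01}. For positive integers $D=(D_0,\dots,D_n)$, let $\Psi_D$ be the embedding given by the monomials $x_0^{b_0}\cdots x_n^{b_n}$ of multidegree $D$, each multiplied by $\gamma_b:=\prod_i\binom{D_i}{b_i}^{1/2}$. Then
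\begin{equation}\label{remond}
h(\Psi_D(Y))=\sum_c\binom{n+1}{c}\,h_c(Y)\,D^c .
\end{equation}
As above, $[k]Z$ is obtained by replacing each $\alpha_i$ by $\alpha_i^k$, and its degree in the Segre embedding does not depend on $k$. So the definition of the \emph{normalized multiheight} \cite[\S~I.2]{PS08a} reads
\[
\hn\big((\cA_0,\alpha_0),\dots,(\cA_n,\alpha_n);\T^n\big)=\lim_{k\to\infty}\frac1k\,h_{(1,\dots,1)}([k]Z).
\]

Put $Q_{i,v}:=Q_{\cA_i,\tau_{\alpha_iv}}$. For real $D_0,\dots,D_n\ge0$, let $I_v(D)$ be the integral over $\sum_iD_iQ_{\cA_i}$ of the roof of the Minkowski sum $\sum_iD_iQ_{i,v}$. Writing $\mathbf 1_J$ for the indicator vector of $J$, the \emph{mixed integral} is \cite[\S~3]{PS05}
\[
\MI(\vartheta_{0,v},\dots,\vartheta_{n,v}):=\sum_{\emptyset\ne J\subset\{0,\dots,n\}}(-1)^{n+1-\Card(J)}\,I_v(\mathbf 1_J).
\]

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix $v$ and a constant $\rho$ below all the $\vartheta_{i,v}$. Let $P_i$ be the region between $Q_{\cA_i}\times\{\rho\}$ and the graph of $\vartheta_{i,v}$. Then
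\[
I_v(D)=\Vol_{n+1}\Big(\sum_iD_iP_i\Big)+\rho\,\Big(\sum_iD_i\Big)\Vol_n\Big(\sum_iD_iQ_{\cA_i}\Big).
\]
By Minkowski's theorem \cite[\S~5.1]{Sch14}, the volume of a nonnegative combination of compact convex sets in $\R^d$ is a form of degree $d$ in the coefficients. So $I_v$ is a form of degree $n+1$. By inclusion and exclusion, its coefficient of $D_0\cdots D_n$ is the mixed integral.

Now fix positive integers $D_i$. Let $\cB$ and $\beta$ list the exponents and coefficients of the monomials of multidegree $D$ in the coordinates of the $\varphi_{\cA_i,\alpha_i}$. Then
\[
L_\cB=\Z^n,\qquad Q_{\cB,\tau_{\beta v}}=\sum_iD_iQ_{i,v},\qquad \Psi_D([k]Z)=X_{\cB,\gamma\beta^k}.
\]
We may enlarge $K$ to contain the $\gamma_b$, as this does not change $\sum_vn_vI_v$. The weights of $\gamma\beta^k$, divided by $k$, tend to those of $\beta$, and they vanish outside a fixed finite set of places. Hence \eqref{remond} and Propositions~\ref{bounded} and~\ref{weight} give
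\[
\lim_{k\to\infty}\sum_c\binom{n+1}{c}\frac{h_c([k]Z)}{k}\,D^c=(n+1)!\sum_vn_v\,I_v(D).
\]
This holds at every positive integral $D$, so by interpolation it holds coefficient by coefficient. The coefficient of $D_0\cdots D_n$, divided by $(n+1)!$, gives the theorem.
\end{proof}

\end{document}
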